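\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\sect}[1]{\refstepcounter{section}\bigskip
\begin{center}\large\textbf{\thesection. #1}\end{center}}
\newcommand{\Cp}{\mathbb{C}}
\newcommand{\nt}{\mathfrak{n}}
\newcommand{\qt}{\mathfrak{q}}
\newcommand{\Io}{\mathcal{I}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Orthogonal subsets and coincidences\\
of tangent cones to Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

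\begin{document}
\maketitle

\sect{Introduction and the main results}

Let $G=\mathrm{GL}_n(\Cp)$, let $B$ be the subgroup of upper-triangular
matrices, $\nt$ the Lie algebra of its unipotent radical, and
$\Phi^+=\{\eps_i-\eps_j\mid i<j\}$ the set of positive roots. For
$w\in S_n$, let $X_w\subset G/B$ be the Schubert variety and $C_w$ its
tangent cone at the point $eB$. This cone lies in
$T_{eB}(G/B)\cong\nt^*$ and is a union of coadjoint orbits. Unless
stated otherwise, we regard $C_w$ as a set.

Different permutations may have the same cone; for instance,
$C_w=C_{w^{-1}}$. The question of when this happens was studied by
D.\,Yu. Eliseev and A.\,N. Panov \cite{EP} and by D. Fuchs, A. Kirillov,
S. Morier-Genoud and V. Ovsienko \cite{FKMO}. They made three
conjectures.
\begin{itemize}
\item[(A)] If $C_u=C_w$, then $u$ and $w$ are conjugate
\cite[Conjecture 1.1]{EP}. (This was stated for all Weyl groups.)
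\item[(B)] If $C_u=C_w$, then $u$ and $w$ have the same number of pillar
entries, and these entries agree up to transposition of some of them
\cite[Subsection 2.5]{FKMO}. (See (\ref{f_pillar}) for the definition.)
\item[(C)] The number of $u$ such that $C_u=C_w$ is a power of two
\cite[Section 1]{FKMO}.
\end{itemize}
We show that for almost every $w$ the cone $C_w$ determines $w$ up to
inversion. Thus all three conjectures hold for almost every $w$, and we
obtain the asymptotics of the number of tangent cones. We also show that
(A) and (B) are false in general.

Our tool is the canonical form $f_D=\sum_{\beta\in D}e_\beta^*\in\nt^*$
of an orthogonal subset $D\subset\Phi^+$. M.\,V. Ignatyev \cite{Ig1},
extending work of Panov, related the orbit of such a form to the
involution $\prod_{\beta\in D}r_\beta$. The idea of distinguishing
tangent cones by the ranks of corner submatrices of these forms is taken
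from \cite{Ig2} and \cite{BIS}. To pass from involutions to other
permutations, we replace some roots $\beta\in D$ by pairs of
$\beta$-singular roots in the sense of \cite{Ig1}, that is, by pairs of
positive roots with sum $\beta$. (The sets so obtained are basic subsets
in the sense of C. Andr\'e \cite{An}.) We detect these pairs by a second
rank function, which is familiar from the first jet schemes of
determinantal varieties \cite{KS}.

It was known that distinct involutions in $S_n$ have distinct cones, see
\cite{EI} for schemes and \cite{BIS} for sets. Involutions in other
types are treated in \cite{BIS,BI,IS1,IS2}, and tangent spaces of smooth
Schubert varieties in \cite{GL,HLL}. Both classes form a vanishing
proportion of $S_n$. Conjecture (A) was checked in \cite{EP} for
$n\le5$, and \cite{FKMO} gives a sufficient condition for $C_u=C_w$.

\bigskip
Let us describe the contents. For $0\le p,q\le n$ put
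\begin{gather*}
a_w(p,q)=\#\{i\le p\mid w(i)>q\},\qquad b_w=a_{w^{-1}},\\
m_w=\min(a_w,b_w),\qquad \delta_w=|a_w-b_w|.
\end{gather*}
A pair $(p,q)$ with $0\le p\le q\le n$ is called a \emph{position}. In
Section \ref{s_forms} we single out the \emph{regular} positions by
explicit inequalities (Definition \ref{d_regular}) and prove the
following necessary condition.

\begin{theorem}\label{t_inv}
Suppose that $C_u=C_w$. Then $m_u=m_w$ at all positions, and
$\delta_u=\delta_w$ at all positions regular for $w$. Moreover, $u$ and
$w$ have the same fixed points.
\end{theorem}

In Section \ref{s_typical} we show that these data suffice to recover a
typical permutation.

\begin{theorem}\label{t_main}
For all $w\in S_n$ outside a subset of cardinality $O(n^{-1/25}\,n!)$,
the set $\{u\in S_n\mid C_u=C_w\}$ consists of exactly two elements, $w$
and $w^{-1}$.
\end{theorem}

\begin{corollary}\label{c_count}
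The number of distinct tangent cones $C_w$, $w\in S_n$, is
$\bigl(\frac12+O(n^{-1/25})\bigr)\,n!$, whether they are counted as sets
or as subschemes of $\nt^*$.
\end{corollary}

In Section \ref{s_proofs} we construct coincidences that violate (A) and
(B).

\begin{theorem}\label{t_counter}
For $k\ge2$ and $n=2k+2$ there exist $u,v\in S_n$ such that $C_u=C_v$ as
schemes, and

$\mathrm{a)}$ $u$ has two pillar entries, while $v$ has three;

$\mathrm{b)}$ $u$ has cycle type $(n)$ for even $k$ and $(k+1,k+1)$ for
odd $k$, while $v$ has cycle type $(6,2,\ldots,2)$.

\noindent Consequently, $\mathrm{(B)}$ fails in $S_n$ for every $n\ge6$,
and $\mathrm{(A)}$ fails in $S_n$ for every $n\ge8$, as well as in types
$B_r$, $C_r$, $D_r$ with $r\ge8$ and in type $E_8$.
\end{theorem}

Three technical lemmas needed in Sections \ref{s_forms} and
\ref{s_typical} are postponed to the end of Section \ref{s_proofs}. We
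do not decide whether (C) holds for \emph{all} $w$, or whether (A) holds
in $S_6$ and $S_7$. We expect that Theorem \ref{t_main} is not special
to type $A$.

\begin{conjecture}
In each of the series $B_r$, $C_r$, $D_r$, the proportion of elements
$w$ of the Weyl group that are determined by $C_w$ up to inversion tends
to $1$ as $r\to\infty$.
\end{conjecture}

\sect{Canonical forms on the cone $C_w$}\label{s_forms}

All intervals below are intervals of integers, $z^+=\max(z,0)$, and
$[\,\cdot\,]$ around a statement is its indicator. We omit the subscript
$w$ when this causes no confusion. Clearly, $a(s,s)=b(s,s)$. Each of the
functions $F=a,b,m$ is non-decreasing in the first argument,
non-increasing in the second one, and satisfies
\begin{equation}\label{f_lip}
F(s,t)\ge F(p,q)-(p-s)^+-(t-q)^+.
\end{equation}
We refer to this inequality as (\ref{f_lip}) \emph{based at} $(p,q)$.

We identify $\nt^*$ with the space of strictly lower-triangular
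matrices, so that $e^*_{\eps_i-\eps_j}$ is the matrix unit $e_{j,i}$.
Then $C_w$ is the tangent cone at $0$ to the variety
$Y_w=\{x\in\nt^*\mid(1+x)B\in X_w\}$. As a scheme, it is defined by the
lowest forms of the polynomials vanishing on $Y_w$. Its dimension is the
length $l(w)$, and its non-zero points are the non-zero limits of
vectors $x/\theta$, where $x\in Y_w$, $\theta\in\Cp^*$ and $\theta\to0$
\cite[Chapter 9, \S7]{CLO}.

For a matrix $g$, let $g[p,q]$ be its submatrix with the columns $[1,p]$
and the rows $(q,n]$. It is well known that $gB\in X_w$ if and only if
$\rk g[p,q]\le a(p,q)$ for all $p,q$ \cite[\S10.5]{Fu}. A position
$(p,q)$ cuts $[1,n]$ into the intervals $[1,p]$, $(p,q]$, $(q,n]$, and
so cuts any matrix $x$ into blocks $x_{(11)},\ldots,x_{(33)}$. Let
$g=1+x$ with $x\in\nt^*$. Then $g[p,q]=x_{(31)}$, and block elimination
gives
\begin{equation}\label{f_schur}
\rk g[q,p]-(q-p)
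=\rk\bigl(x_{(31)}-x_{(32)}(1+x_{(22)})^{-1}x_{(21)}\bigr)
=\rk g^{-1}[p,q].
\end{equation}
Since $a(q,p)=q-p+b(p,q)$, we see that $x\in Y_w$ if and only if
\begin{equation}\label{f_Y}
\rk g[p,q]\le a(p,q)\quad\text{and}\quad
\rk g^{-1}[p,q]\le b(p,q)\quad\text{for all positions }(p,q).
\end{equation}
In particular, the automorphism $x\mapsto(1+x)^{-1}-1$ takes $Y_w$ to
$Y_{w^{-1}}$. Its differential at $0$ is $-1$. This gives the equality
$C_w=C_{w^{-1}}$ of \cite{FKMO}, also for schemes.

\begin{definition}\label{d_regular}
Let $(p,q)$ be a position, $d\ge1$ an integer, and $c=m(p,q)+d$. We call
$d$ \emph{feasible} if $c\le m(s,s)$ for all $s\in[p,q]$; note that then
$c\le p$ and $c\le n-q$. A feasible $d$ is \emph{admissible} if there
exist integers $h_1,h_2\ge0$ with $h_1+h_2=m(p,q)$ and an integer
$k\in[p,q-d]$ such that
\begin{gather}
m(p-d-h_2,\,q)\ge h_1,\qquad m(p,\,q+d+h_1)\ge h_2,\label{f_outer}\\
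m(p,k)\ge c,\qquad m(k+d,q)\ge c.\label{f_inner}
\end{gather}
The position $(p,q)$ is \emph{regular} for $w$ if every feasible
$d\le\delta_w(p,q)+1$ is admissible.
\end{definition}

Feasibility and admissibility depend only on the values of $m$ at
positions. Every position $(p,p)$ is regular, because it has no feasible
$d$.

Now we construct the subsets of roots. Given a position $(p,q)$ and
$c\le\min(p,n-q)$, put
\[
i_l=p-c+l,\qquad j_l=q+l,\qquad\beta_l=\eps_{i_l}-\eps_{j_l},
\qquad1\le l\le c.
\]
Then $D_c=\{\beta_1,\ldots,\beta_c\}$ is an orthogonal subset. For any
position $(s,t)$ let
\begin{equation}\label{f_L}
L(s,t)=\{l\mid i_l\le s,\ j_l>t\}=\bigl((t-q)^+,\ c-(p-s)^+\bigr].
\end{equation}
If $c=m(p,q)+d$ with $d$ admissible, we fix $h_1,h_2,k$ as above and put
$k_l=k+l-h_1$ for $l\in(h_1,h_1+d]$. Let $D_{c,d}$ be obtained from
$D_c$ by replacing $\beta_l$, for each of these $l$, by the two
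$\beta_l$-singular roots $\eps_{i_l}-\eps_{k_l}$ and
$\eps_{k_l}-\eps_{j_l}$. Finally, put
\[
Q(s,t)=\{l\in(h_1,h_1+d]\mid s<k_l\le t\}.
\]

\begin{example}
The permutations $3412$ and $3421$ have the same function $m$. At
$(p,q)=(1,3)$ we have $m=0$, and $d=1$ is admissible with $k=1$. Here
$D_{1,1}=\{\eps_1-\eps_2,\eps_2-\eps_4\}$. The form $e_{2,1}+e_{4,2}$
lies in $C_{3421}=\{x_{4,1}=0\}$, but not in
$C_{3412}=\{x_{4,1}=x_{4,2}x_{2,1}+x_{4,3}x_{3,1}=0\}$.
\end{example}

Theorem \ref{t_inv} will follow from the next two propositions.

\begin{proposition}\label{p_min}
For every position, $m_w(p,q)=\max_{\lambda\in C_w}\rk\lambda[p,q]$.
\end{proposition}

\begin{proof}
The condition $\rk x[p,q]\le a(p,q)$ defines a closed cone containing
$Y_w$, so it holds on $C_w$. Since $C_w=C_{w^{-1}}$, the same is true
with $b$ in place of $a$. Hence the maximum is at most $c=m(p,q)$.

Let $f=f_{D_c}$ and $\theta\in\Cp^*$. Then
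$(1+\theta f)^{\pm1}=1\pm\theta f$. For any position $(s,t)$, we have
$\rk f[s,t]=|L(s,t)|\le m(s,t)$ by (\ref{f_L}) and (\ref{f_lip}). By
(\ref{f_Y}), the line $\Cp f$ lies in $Y_w$. Thus $f\in C_w$, and
$\rk f[p,q]=c$.
\end{proof}

Using the blocks defined by $(p,q)$, put
\[
M(\lambda)=\begin{pmatrix}\lambda_{(31)}&0\\
\lambda_{(32)}\lambda_{(21)}&\lambda_{(31)}\end{pmatrix},\qquad
\rho_w(p,q)=\max_{\lambda\in C_w}\rk M(\lambda).
\]

\begin{proposition}\label{p_rho}
At every position, $\rho_w\le2m_w+\delta_w$. If $d$ is admissible at
this position and $d\le\delta_w$, then $\rho_w\ge2m_w+d$.
\end{proposition}

\begin{proof}
1. Let $\theta\xi\in Y_w$, where $\theta\in\Cp^*$, and put
$\zeta=\xi_{(32)}(1+\theta\xi_{(22)})^{-1}\xi_{(21)}$. Consider the
matrix
\[
\begin{pmatrix}\xi_{(31)}&0\\ \zeta&\xi_{(31)}-\theta\zeta\end{pmatrix}.
\]
Add $\theta^{-1}$ times the second block column to the first one, and
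then subtract $\theta^{-1}$ times the first block row from the second
one. The result is block diagonal with blocks $\xi_{(31)}$ and
$\xi_{(31)}-\theta\zeta$. By (\ref{f_schur}) and (\ref{f_Y}), its rank
is at most $a+b=2m+\delta$. As $\theta\to0$ and $\xi\to\lambda$, the
displayed matrix tends to $M(\lambda)$. This proves the first claim.

2. Let $c=m(p,q)+d$. Replacing $w$ by $w^{-1}$ if necessary, we may
assume that $b(p,q)\ge c$. Put $f=f_{D_{c,d}}$ and $g=1+\theta f$. The
index sets $\{i_l,j_l\}$ or $\{i_l,k_l,j_l\}$ attached to different $l$
are disjoint. Hence $g^{\pm1}$ is a direct sum of an identity matrix and
of matrices on these sets.

Let $(s,t)$ be a position. The rows $(t,n]$ and the columns $[1,s]$ cut
out two disjoint subsets of the $l$th index set. Since this set has at
most three elements, the $l$th summand contributes at most $1$ to
$\rk g^{\pm1}[s,t]$. It contributes $0$ if $l\notin L(s,t)$. If
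$l\in Q(s,t)$, it contributes $0$ to $\rk g[s,t]$, because
$g_{j_l,i_l}=0$. Therefore
\[
\rk g^{-1}[s,t]\le|L(s,t)|\le b(s,t),\qquad
\rk g[s,t]\le|L(s,t)\setminus Q(s,t)|\le m(s,t)\le a(s,t).
\]
Here we used (\ref{f_L}) and (\ref{f_lip}) in the first chain, and Lemma
\ref{l_count} in the second one. Thus $\Cp f\subset Y_w$ and $f\in C_w$.

The block $f_{(31)}$ is the sum of the $m(p,q)$ matrix units
$e_{j_l,i_l}$ with $\beta_l\in D_{c,d}$. The product $f_{(32)}f_{(21)}$
is the sum of the other $d$ units $e_{j_l,i_l}$. No two non-zero entries
of $M(f)$ share a row or a column, so $\rk M(f)=2m(p,q)+d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_inv}]
By Proposition \ref{p_min}, $m_u=m_w=m$. Suppose that
$\delta_u\ne\delta_w$ at a position $(p,q)$ regular for $w$, and put
$d=\min(\delta_u,\delta_w)+1$. Let $v\in\{u,w\}$ be the permutation with
the larger value of $\delta$. For $s\in[p,q]$ we have
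\[
m(p,q)+d\le\max\bigl(a_v(p,q),b_v(p,q)\bigr)\le m(s,s).
\]
Hence $d$ is feasible, and so it is admissible. Proposition \ref{p_rho}
applied to $v$ gives $\rho\ge2m+d$. Applied to the other permutation, it
gives $\rho\le2m+d-1$. This is impossible, since $\rho$ depends only on
the cone.

Finally, it follows from the definitions that
\begin{align*}
m(i-1,i-1)-m(i-1,i)&=\max\bigl([w(i)<i],[w^{-1}(i)<i]\bigr),\\
m(i,i)-m(i-1,i)&=\max\bigl([w(i)>i],[w^{-1}(i)>i]\bigr).
\end{align*}
Both differences vanish exactly when $w(i)=i$. So $m$ determines the
fixed points.
\end{proof}

\begin{example}
Regularity cannot be omitted. Let $w=456312$ and $(p,q)=(2,4)$. Then
$m(2,4)=1$, and $d=1$ is feasible. It is not admissible, because
$m(1,4)=m(2,5)=0$. For $u=465213$ we will see in Section \ref{s_proofs}
that $C_u=C_w$, although $\delta_u(2,4)=0$ and $\delta_w(2,4)=1$.
\end{example}

\sect{The cone of a typical permutation}\label{s_typical}

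In this section and in Lemmas \ref{l_thin}, \ref{l_prob}, we assume that
$n$ exceeds a sufficiently large absolute constant. Put
\[
\Lambda=\ln^2n,\qquad K=\lceil\Lambda^3\rceil,\qquad
r=\lceil n^{0.9}\rceil,\qquad\bar t=\min(t,n+1-t).
\]
Let $N_w(i,j)=[w(i)=j]+[w(j)=i]$. This is a symmetric matrix with all
row sums equal to $2$. A pair $i<j$ is an \emph{edge} of $w$ if
$N_w(i,j)>0$. Put
\[
\pi(i,j)=i(j-i)(n+1-j),\qquad\nu(p,q)=p(q-p)(n-q)/n^2.
\]
A pair $i<j$ is \emph{thin} if $\pi(i,j)\le8n^2\Lambda^3$. Let $\Io$ be
the set of ends of the thin edges of $w$. An index $t$ is a \emph{hub}
if $w^{-1}(t)\le r<t\le n-r<w(t)$. An inequality involving $w^{\pm1}$ is
meant to hold for both signs. Define $w^*\in S_n$ by
$w^*(i)=n+1-w(n+1-i)$.

\begin{definition}\label{d_typical}
A permutation $w$ is \emph{typical} if both $w$ and $w^*$ have the
following properties.
\begin{itemize}
\item[(T1)] For all intervals $I,J\subset[1,n]$, the number
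$|w(I)\cap J|$ differs from $\mu=|I||J|/n$ by at most
$\Lambda(\sqrt\mu+1)$.
\item[(T2)] Every edge satisfies $\pi(i,j)>n^{1.9}$, and
$w^{\pm1}(i)>n^{0.3}$ for all $i\le n^{0.3}$.
\item[(T3)] If $s,s'$ are the ends of a thin edge, in either order, and
$\bar s\ge n^{0.1}$, then $|t-s|>\sqrt{\bar s}$ for all
$t\in\Io\setminus\{s,s'\}$.
\item[(T4)] If $s,s'$ are the ends of a thin edge, in either order, and
$s'\le n^{0.95}$, then $w^{\pm1}(t)>s'$ for all $t\notin\{s,s'\}$ with
$|t-s|\le K$.
\item[(T5)] Every interval of $r$ integers in $(r,n-r]$ contains a hub.
\item[(T6)] Every cycle of length at least $3$ contains an element
$s\in(r,n-r]$ such that $|w(s)-w^{-1}(s)|>3r$.
\end{itemize}
\end{definition}

By Lemma \ref{l_prob}, almost all permutations are typical. First we
find regular positions for them.

\begin{lemma}\label{l_T1}
Let $w$ be typical.

$\mathrm{a)}$ If $I,J$ are intervals and $\mu=|I||J|/n\ge\Lambda^3/5$,
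then $|w^{\pm1}(I)\cap J|\ge\mu/2$.

$\mathrm{b)}$ At every position,
$\delta\le2\Lambda(\sqrt{3\nu}+1)$.
\end{lemma}

\begin{proof}
Part a) follows from (T1), since $|w^{-1}(I)\cap J|=|w(J)\cap I|$. For
b), let $I_1,I_2,I_3$ be the intervals defined by the position, and
$z_{ij}=|w(I_i)\cap I_j|$. The $i$th row and the $i$th column of
$(z_{ij})$ have the same sum, so
\[
a-b=z_{13}-z_{31}=z_{21}-z_{12}=z_{32}-z_{23}.
\]
Apply (T1) to the two shortest intervals. The remaining interval has at
least $n/3$ elements, so $\mu\le3\nu$.
\end{proof}

\begin{lemma}\label{l_bulk}
If $w$ is typical and $\nu(p,q)\ge\Lambda^3$, then the position $(p,q)$
is regular.
\end{lemma}

\begin{proof}
Write $n_1=p$, $n_2=q-p$, $n_3=n-q$, $\nu=\nu(p,q)$ and $m_0=m(p,q)$.
Note that $n_in_j/n\ge\nu$ for $i\ne j$. Let $d\le\delta(p,q)+1$ be
feasible. Lemma \ref{l_T1} gives $d\le\nu/10$ and $m_0\ge n_1n_3/(2n)$.

Take $h_1=\lfloor m_0/2\rfloor$ and $h_2=\lceil m_0/2\rceil$. Both are
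at least $n_1n_3/(5n)$. For $I=(p-d-h_2,p]$ and $J=(p,q]$ we have
$\mu\ge\nu/5$. So each of $w^{\pm1}$ maps at least $d$ elements of $I$
to $J$, and hence at most $h_2$ of them to $(q,n]$. Thus
$m(p-d-h_2,q)\ge m_0-h_2=h_1$. In the same way, each of $w^{\pm1}$ maps
at most $h_1$ elements of $(q,q+d+h_1]$ to $[1,p]$, and so
$m(p,q+d+h_1)\ge h_2$. This is (\ref{f_outer}).

Take $k=\lfloor(p+q)/2\rfloor$. Then $k+d\le q$, because
$d\le\nu/10\le n_2/10$. Each of the intervals $(k,q]$ and $(p,k+d]$ has
at least $n_2/2$ elements. Apply Lemma \ref{l_T1} a) to the pair
$[1,p]$, $(k,q]$ and to the pair $(p,k+d]$, $(q,n]$. We see that
$m(p,k)$ and $m(k+d,q)$ are at least $m_0+\nu/4\ge m_0+d$. This is
(\ref{f_inner}).
\end{proof}

The reconstruction of $w$ has two steps: we recover its edges, and then
their directions. No assumption is made on the second permutation $u$.

\begin{proposition}\label{p_graph}
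If $w$ is typical and $C_u=C_w$, then $N_u=N_w$.
\end{proposition}

\begin{proof}
The matrix $\Delta=N_u-N_w$ is symmetric and has zero row sums. Its
diagonal is zero by Theorem \ref{t_inv}. For a position $(p,q)$ we have
\[
E(p,q):=\sum_{i\le p,\ j\le q}\Delta(i,j)
=-\sum_{i\le p,\ j>q}\Delta(i,j)
=(a_w+b_w-a_u-b_u)(p,q).
\]
Since $a+b=2m+\delta$, Theorem \ref{t_inv} shows that $E$ vanishes at
all regular positions.

Let $(i,j)$ be an edge of $w$ that is not thin. Each of the three
factors of $\pi(i,j)$ is then at least $2$. Hence the four positions
with $p\in\{i-1,i\}$ and $q\in\{j-1,j\}$ satisfy
$\nu\ge\pi(i,j)/(8n^2)>\Lambda^3$. They are regular by Lemma
\ref{l_bulk}, and therefore $\Delta(i,j)=0$.

Thus a negative entry of $\Delta$ can occur only at a thin edge of $w$.
A row with index outside $\Io$ is non-negative and has zero sum, so it
is zero. By symmetry, $\Delta$ is supported on $\Io\times\Io$.

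Now let $(i,j)$ be a thin edge, and apply Lemma \ref{l_thin}. In case a)
of that lemma, summing $\Delta$ over $(p,q]\times(p,q]$ gives
\[
2\Delta(i,j)=E(q,q)-2E(p,q)+E(p,p)=0.
\]
In case b), summing over $(p_1,p_2]\times(q_1,q_2]$ gives
\[
\Delta(i,j)=E(p_2,q_2)-E(p_1,q_2)-E(p_2,q_1)+E(p_1,q_1)=0.
\]
So $\Delta$ has no negative entries at all, and $\Delta=0$.
\end{proof}

\begin{proposition}\label{p_orient}
If $w$ is typical, $N_u=N_w$, and $m_u=m_w$ at all positions, then $u=w$
or $u=w^{-1}$.
\end{proposition}

\begin{proof}
We have $\{u(i),u^{-1}(i)\}=\{w(i),w^{-1}(i)\}$ for all $i$. Hence on
each cycle of $w$ the permutation $u$ agrees with $w$ or with $w^{-1}$.
Let $S$ be the union of the cycles of length at least $3$ on which
$u=w^{-1}$, and $T$ its complement. For $0\le p,q\le n$ put
\[
\varphi_S(p,q)=\sum_{i\in S,\ i\le p}
\bigl([w^{-1}(i)\le q]-[w(i)\le q]\bigr),
\]
and define $\varphi_T$ in the same way. Since $S$ and $T$ are
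$w$-invariant, both functions are antisymmetric in $p,q$. Further,
$a_w-b_w=\varphi_T+\varphi_S$ and $a_u-b_u=\varphi_T-\varphi_S$. The
assumptions give $a_u+b_u=a_w+b_w$, and hence $\delta_u=\delta_w$ at all
positions. Therefore
\begin{equation}\label{f_product}
\varphi_S(p,q)\,\varphi_T(p,q)=0\quad\text{for all }0\le p,q\le n.
\end{equation}

Call $s$ and $t$ \emph{interlaced} if $t$ lies strictly between $w(s)$
and $w^{-1}(s)$, and $s$ lies strictly between $w(t)$ and $w^{-1}(t)$.
Suppose that $s\in S$ and $t\in T$ are interlaced. Then
$\varphi_S(s,t)-\varphi_S(s-1,t)=\pm1$. Since $t\notin S$, antisymmetry
gives $\varphi_S(p,t-1)=\varphi_S(p,t)$ for all $p$. So there is
$p\in\{s-1,s\}$ with $\varphi_S(p,t-1)=\varphi_S(p,t)\ne0$. Likewise,
there is $q\in\{t-1,t\}$ with $\varphi_T(q,s-1)=\varphi_T(q,s)\ne0$.
These $p$ and $q$ contradict (\ref{f_product}). Thus two interlaced
indices lie both in $S$ or both in $T$.

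Any two hubs are interlaced. Take a cycle of length at least $3$, and an
element $s$ of it as in (T6). There are at least $3r$ integers strictly
between $w(s)$ and $w^{-1}(s)$, and at least $r$ consecutive ones among
them lie in $(r,n-r]$. By (T5), one of these is a hub, and this hub is
interlaced with $s$. Hence the cycles of length at least $3$ lie either
all in $T$ or all in $S$. In the first case $u=w$, and in the second
case $u=w^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main}]
Let $w$ be typical. By Theorem \ref{t_inv} and Propositions
\ref{p_graph} and \ref{p_orient}, the equality $C_u=C_w$ implies
$u=w^{\pm1}$. The converse always holds. Also $w\ne w^{-1}$, because $w$
has a hub. It remains to apply Lemma \ref{l_prob}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_count}]
All but $O(n^{-1/25}n!)$ permutations split into pairs $\{w,w^{-1}\}$
such that no other permutation has the cone $C_w$, even as a set. The
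two cones in each pair are equal as schemes. The remaining permutations
give $O(n^{-1/25}n!)$ further cones.
\end{proof}

\sect{Coinciding cones and remaining proofs}\label{s_proofs}

Recall from \cite[Subsection 2.3]{FKMO} that $w$ has a \emph{pillar
entry} at $(i,j)$, where $1\le i,j<n$, if
\begin{equation}\label{f_pillar}
w(i)\le j<w(i+1)\quad\text{and}\quad w^{-1}(j)\le i<w^{-1}(j+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t_counter}]
In one-line notation, with dots standing for decreasing runs, put
\begin{align*}
u&=(k+2,\ \ n,\ldots,k+3,\ \ k,\ldots,1,\ \ k+1),\\
v&=(k+2,\ \ n-1,\ldots,k+3,\ \ n,\ \ k+1,\ldots,3,\ \ 1,\ 2).
\end{align*}
They have $k+k$ and $k+(k-1)+1$ non-inversions respectively. So both
$C_u$ and $C_v$ have codimension $2k$ in $\nt^*$.

1. Let $\qt\subset\Cp[\nt^*]$ be the ideal generated by
\[
x_{j,1}\ \ (j>k+2),\qquad x_{n,j}\ \ (j\le k),\qquad
P=x_{n,k+1}x_{k+1,1}+x_{n,k+2}x_{k+2,1}.
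\]
These are $2k-1$ distinct variables and an irreducible quadric in four
other variables. Hence $\qt$ is a prime ideal of height $2k$. To prove
that both cones are defined by $\qt$, it is therefore enough to show
that their ideals contain $\qt$.

Put $g=1+x$ and $h=g^{-1}=1-x+x^2-\ldots$ By (\ref{f_Y}), on any $Y_w$
we have $g_{j,1}=0$ for $j>w(1)$, $g_{n,j}=0$ for $j<w^{-1}(n)$, and
$h_{n,j}=0$ for $j<w(n)$.

Thus $x_{j,1}$ $(j>k+2)$ and $h_{n,j}$ $(j\le k)$ vanish on $Y_u$. Since
$(hg)_{n,1}=0$, so does $h_{n,k+1}x_{k+1,1}+h_{n,k+2}x_{k+2,1}$. The
lowest forms of these polynomials are $x_{j,1}$, $-x_{n,j}$ and $-P$.

On $Y_v$, all the linear generators of $\qt$ vanish, and so does
$h_{n,1}$. Substituting zero for these generators in $h_{n,1}$, we get a
polynomial that vanishes on $Y_v$ and has the lowest form $P$. Hence
$C_u=C_v$ as schemes.

2. The ascents of $u$ are at $1$ and $n-1$, and those of $v$ are at $1$,
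$k$ and $n-1$. By (\ref{f_pillar}), the pillar entries of $u$ are at
$(1,k+2)$ and $(n-1,k)$. Those of $v$ are at $(1,k+2)$, $(k,n-1)$ and
$(n-1,1)$. This proves a).

3. The permutation $u$ interchanges $[1,k+1]$ and $[k+2,n]$, and
$u^2(i)\equiv i-2\pmod{k+1}$ for $i\in[1,k+1]$. The permutation $v$ is
the product of the cycle
\[
1\mapsto k+2\mapsto k+1\mapsto n\mapsto2\mapsto n-1\mapsto1
\]
and the transpositions $(i,n+1-i)$, $3\le i\le k$. This proves b).

4. The Schubert variety of an element of a standard parabolic subgroup
is its Schubert variety in the flag variety of the corresponding Levi
subgroup. So the equality $C_u=C_v$ persists in every Weyl group
containing $S_n$ as a standard parabolic subgroup. Passing from $S_n$ to
$S_{n'}$, $n'>n$, adds pillar entries at $(i,i)$, $n\le i<n'$, to both
permutations. Hence the case $k=2$ refutes (B) in $S_{n'}$ for all
$n'\ge6$. For $k=3$, the elements $u$ and $v$ have orders $4$ and $6$,
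so they are not conjugate in any larger group. This refutes (A) whenever
the Dynkin diagram has a subdiagram of type $A_7$.
\end{proof}

\begin{example}
For $k=3$ we get
\[
u=58763214=(1\,5\,3\,7)(2\,8\,4\,6),\qquad
v=57684312=(1\,5\,4\,8\,2\,7)(3\,6).
\]
Their common cone has dimension $22$ and is given by
\[
x_{6,1}=x_{7,1}=x_{8,1}=x_{8,2}=x_{8,3}
=x_{8,4}x_{4,1}+x_{8,5}x_{5,1}=0.
\]
\end{example}

\bigskip
It remains to prove the three postponed lemmas. Apart from the
definitions, their proofs use only (\ref{f_lip}) and Lemmas \ref{l_T1},
\ref{l_bulk}.

\begin{lemma}\label{l_count}
Let $d$ be admissible at $(p,q)$, and $c=m(p,q)+d$. Then
$|L(s,t)\setminus Q(s,t)|\le m(s,t)$ for every position $(s,t)$.
\end{lemma}

\begin{proof}
Write $L$, $Q$ for these sets, and put $\sigma=(p-s)^+$, $\tau=(t-q)^+$.
Then $L=(\tau,c-\sigma]$. We may assume that
$L\setminus Q\ne\varnothing$.

1. Some $l\in Q$ satisfies $l>c-\sigma$. Then $s<p\le k$, so
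$Q\supset(h_1,l]$, and
$L\setminus Q\subset(\tau,\min(h_1,c-\sigma)]$. By (\ref{f_outer}) and
(\ref{f_lip}) based at $(p-d-h_2,q)$,
\[
m(s,t)\ge h_1-(\sigma-d-h_2)^+-\tau=\min(h_1,c-\sigma)-\tau.
\]

2. Some $l\in Q$ satisfies $l\le\tau$. Then $t>q\ge k+d$, so
$Q\supset[l,h_1+d]$, and
$L\setminus Q\subset(\max(\tau,h_1+d),c-\sigma]$. By (\ref{f_outer}) and
(\ref{f_lip}) based at $(p,q+d+h_1)$,
\[
m(s,t)\ge h_2-\sigma-(\tau-d-h_1)^+=c-\sigma-\max(\tau,h_1+d).
\]

3. $Q\subset L$. We must show that $m(s,t)\ge c-\sigma-\tau-|Q|$, where
$|Q|=|(s,t]\cap(k,k+d]|$. In each of the following four cases this is
given by (\ref{f_lip}), based at the position shown in the last column.
\[
\begin{array}{ll|l|l}
s\le k,&t\ge k+d&|Q|=d&m(p,q)=c-d\\
s\le k,&t<k+d&|Q|=(t-k)^+,\ \tau=0&m(p,k)\ge c\\
s>k,&t\ge k+d&|Q|=(k+d-s)^+,\ \sigma=0&m(k+d,q)\ge c\\
s>k,&t<k+d&|Q|=t-s,\ \sigma=\tau=0&m(s,s)\ge c
\end{array}
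\]
The second and the third lines use (\ref{f_inner}), and the last one
uses the feasibility of $d$.
\end{proof}

\begin{lemma}\label{l_thin}
Let $(i,j)$ be a thin edge of a typical permutation $w$.

$\mathrm{a)}$ If $j-i\le n^{0.1}$, then there is a regular position
$(p,q)$ with $\Io\cap(p,q]=\{i,j\}$.

$\mathrm{b)}$ If $j-i>n^{0.1}$, then there are $p_1<p_2\le q_1<q_2$ such
that $\Io\cap(p_1,p_2]=\{i\}$, $\Io\cap(q_1,q_2]=\{j\}$, and all four
positions in $\{p_1,p_2\}\times\{q_1,q_2\}$ are regular.
\end{lemma}

\begin{proof}
Put $n_1=i$, $n_2=j-i$, $n_3=n+1-j$. By (T2),
\begin{equation}\label{f_thin}
n^{1.9}<n_1n_2n_3\le8n^2\Lambda^3.
\end{equation}
We have $a_{w^*}(p,q)=b_w(n-q,n-p)$, and likewise with $a$ and $b$
interchanged. So $(p,q)$ is regular for $w$ if and only if $(n-q,n-p)$
is regular for $w^*$: interchange $h_1,h_2$ and replace $k$ by $n-k-d$.
Passing to $w^*$ if necessary, we may assume that $n_1\le n_3$. Then
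$\bar i=n_1$ and $\max(n_2,n_3)\ge n/3$. Also $n_3>n^{0.45}$ by
(\ref{f_thin}).

a) Here $n_1>n^{0.8}$ and $n_3\ge n/3$. Put $R=\lceil n^{0.3}\rceil$ and
$(p,q)=(i-R,j+R)$. Then $\nu(p,q)\ge n_1n_3R/(2n^2)\ge n^{0.1}/6$, so
$(p,q)$ is regular by Lemma \ref{l_bulk}. Every element of $(p,q]$ is at
distance at most $R+n_2\le n^{0.4}$ from $i$. Hence (T3) gives
$\Io\cap(p,q]=\{i,j\}$.

b) Put $p_2=i$, $q_1=j-K$, $q_2=j$. Put $p_1=i-1$ if $n_1\le n^{0.1}$,
and $p_1=i-K$ otherwise. We have $\bar j=\min(n_1+n_2,n_3)>n^{0.1}$,
$K\le n^{0.05}$ and $n_2>2K$. So the claims about $\Io$ follow from
(T3).

Let $(p,q)$ be one of the four positions, let $d\le\delta(p,q)+1$ be
feasible, and put $c=m(p,q)+d$. We have
$\nu(p,q)\le4n_1n_2n_3/n^2\le32\Lambda^3$. Lemma \ref{l_T1} b) gives
$d=O(\Lambda^{5/2})$, so $d<K$.

By (\ref{f_thin}), $n_1\min(n_2,n_3)\le24n\Lambda^3$, whence
$i=n_1\le n^{0.95}$. The interval $(q,q+d]$ contains neither $i$ nor
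$j$, and its elements are within distance $K$ of $j$. By (T4), they
satisfy $w^{\pm1}(t)>i\ge p$. Thus $m(p,q+d)=m(p,q)$, and
(\ref{f_outer}) holds with $h_1=0$, $h_2=m(p,q)$. To obtain
(\ref{f_inner}), we consider three cases. In each of them the chosen $k$
clearly lies in $[p,q-d]$.

1. $n_1\le n^{0.1}$. Then $n_2,n_3>n^{0.8}$. Take
$k=\lfloor n^{0.3}\rfloor$. By (T2), $m(p,k)=p$, and $p\ge c$ by
feasibility. For the intervals $(p,k+d]$ and $(q,n]$ we have
$\mu\ge n^{0.1}/2$. So Lemma \ref{l_T1} a) gives
$m(k+d,q)\ge m(p,q)+n^{0.1}/4\ge c$.

2. $n_1>n^{0.1}$ and $n_2\ge n_3$. Take $k=\lfloor(p+q)/2\rfloor$. Each
of the intervals $(k,q]$ and $(p,k+d]$ has at least $n/8$ elements, and
each of $[1,p]$ and $(q,n]$ has at least $n^{0.1}/2$. By Lemma
\ref{l_T1} a), both $m(p,k)$ and $m(k+d,q)$ are at least
$m(p,q)+n^{0.1}/32\ge c$.

3. $n_1>n^{0.1}$ and $n_2<n_3$. Then $n_1n_2\le24n\Lambda^3$, and both
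factors exceed $n^{0.1}$. Hence $j=n_1+n_2\le n^{0.95}$. Take $k=p$;
then $m(p,k)\ge c$ by feasibility. The interval $(p,p+d]$ contains
neither $i$ nor $j$, and its elements are within distance $K$ of $i$. By
(T4), they satisfy $w^{\pm1}(t)>j\ge q$. Thus $m(p+d,q)=c$.
\end{proof}

\begin{lemma}\label{l_prob}
A uniformly random $w\in S_n$ is typical with probability
$1-O(n^{-1/20}\ln^{13}n)$.
\end{lemma}

\begin{proof}
Since $w^*$ is also uniformly distributed, it suffices to bound the
probability that $w$ violates each of (T1)--(T6).

1. The number $Z=|w(I)\cap J|$ is hypergeometric with mean $\mu$. By
\cite[Theorems 2.1, 2.10]{JLR}, for $z>0$ we have
\[
\Pr(|Z-\mu|\ge z)\le2\exp\bigl(-z^2/(2\mu+2z/3)\bigr).
\]
For $z=\Lambda(\sqrt\mu+1)$ this is at most $2e^{-\Lambda}$. So (T1)
fails with probability at most $2n^4e^{-\Lambda}$.

2. If $t<j$, then one of the numbers $j-t$ and $n+1-j$ is at least
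$(n+1-t)/2$. Hence $\pi(t,j)\ge\frac14\bar t\,n\min(j-t,n+1-j)$. A
symmetric estimate holds for $\pi(i,t)$. So for any real $A>0$, the
index $t$ belongs to at most $16An/\bar t$ pairs with $\pi\le An^2$.
Summing over $t$, we find $O(An\ln n)$ such pairs in total. Each pair is
an edge with probability at most $2/n$.

Taking $A=n^{-0.1}$, we see that the first part of (T2) fails with
probability $O(n^{-0.1}\ln n)$. The second part fails with probability
at most $n^{0.6}/n$.

3. Taking $A=8\Lambda^3$, we get $O(n\Lambda^3\ln n)$ thin pairs. Let
$s,s'$ be the ends of one of them. Condition on the event $w(s)=s'$, or
on the event $w(s')=s$; each has probability $1/n$. Any other pair is
then an edge with probability at most $2/(n-1)$.

Suppose that $\bar s\ge n^{0.1}$. An index $t\notin\{s,s'\}$ with
$|t-s|\le\sqrt{\bar s}$ has $\bar t\ge\bar s/2$, so it lies in $\Io$
with conditional probability $O(\Lambda^3/\bar s)$. Hence (T3) fails at
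$s,s'$ with conditional probability
$O(\Lambda^3/\sqrt{\bar s})=O(\Lambda^3n^{-0.05})$.

Suppose that $s'\le n^{0.95}$. For $t\notin\{s,s'\}$, each of
$w^{\pm1}(t)$ is uniformly distributed on $n-1$ values. Hence (T4) fails
at $s,s'$ with conditional probability $O(Kn^{-0.05})$.

Summing over the thin pairs, we see that (T3) or (T4) fails with
probability $O(\Lambda^6n^{-0.05}\ln n)=O(n^{-1/20}\ln^{13}n)$.

4. Fix an interval $J\subset(r,n-r]$ of $r$ integers, and reveal $w$ on
$[1,r]$. Unless (T1) fails, the set $w([1,r])$ contains at least
$r^2/(2n)$ elements of $J$ and at most $r/2$ elements of $(n-r,n]$.
Suppose that the revealed values have these two properties. Reveal
$w(t)$ for $t\in J\cap w([1,r])$, one at a time. Until a hub is found,
each $t$ is a hub with conditional probability at least $r/(2n)$. So the
probability that (T1) holds and (T5) fails is at most
$n\exp(-r^3/(4n^2))\le n\exp(-n^{0.7}/4)$.

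5. Any sequence of $\ell$ distinct indices is a cycle of $w$ with
probability $(n-\ell)!/n!$. Hence the expected number of $\ell$-cycles
violating (T6) is at most the probability that a uniformly random
sequence of $\ell$ distinct indices, read as a cycle, violates it.

Reveal this sequence in consecutive triples $(s_1,s_2,s_3)$, using only
the first $\min(\lfloor\ell/3\rfloor,\lfloor n/6\rfloor)$ triples. At
every step at least $n/2$ values are available. If (T6) is violated,
then each triple has $s_2\notin(r,n-r]$ or $|s_3-s_1|\le3r$. Given the
previous triples, this has probability at most $\eta=16r/n$. So (T6)
fails with probability at most
\[
\sum_{\ell\ge3}\eta^{\lfloor\ell/3\rfloor}+n\eta^{\lfloor n/6\rfloor}
=O(n^{-0.1}).\qedhere
\]
\end{proof}

\bigskip
We made no attempt to optimize the exponent $1/25$ in Theorem
\ref{t_main}. Note also that the proof of Theorem \ref{t_counter} is
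purely algebraic, so the counterexamples to (A) and (B) are valid over
any algebraically closed field.

\end{document}
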